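# Adachi's criterion for τ-rigid-finiteness from one lemma used twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi proved that an algebra with radical square zero has finitely many indecomposable τ-rigid modules if and only if every single subquiver of its separated quiver is a disjoint union of Dynkin quivers. We give a short proof from the definition of τ. One lemma reads the coefficients of a minimal projective presentation as a quiver representation. Applied to the algebra, it reduces the theorem to bipartite quivers. Applied to a bipartite quiver, it gives a recurrence on two real numbers that decides finiteness.

## 1. Introduction

Let $K$ be a field and $Q$ a finite quiver, possibly with loops and multiple arrows. Put
$$\Lambda_Q=KQ/(\text{paths of length }2).$$
Over an algebraically closed field, every basic finite-dimensional algebra with radical square zero has this form. So this setting includes that of [Ad].

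The *separated quiver* $Q^s$ has two vertices $i^+,i^-$ for each vertex $i$ of $Q$, and an arrow $i^+\to j^-$ for each arrow $i\to j$. A full subquiver of $Q^s$ is *single* if it contains at most one of $i^+,i^-$ for each $i$. A module $X$ is *τ-rigid* if $\operatorname{Hom}(X,\tau X)=0$. "Dynkin" means of type $A$, $D$ or $E$.

**Theorem** (Adachi [Ad, Theorem 3.1]). *The algebra $\Lambda_Q$ has finitely many isomorphism classes of indecomposable τ-rigid modules if and only if every single subquiver of $Q^s$ is a disjoint union of Dynkin quivers.*

### Previous proofs

I know of three proofs. Each quotes the hereditary case: Gabriel's finiteness theorem [Ga], and the fact that non-Dynkin acyclic quivers have infinitely many rigid indecomposables. They differ in how they reduce to that case.

* Adachi [Ad] uses the stable equivalence between $\Lambda_Q$ and $KQ^s$. He compares minimal presentations across it, using two criteria from [AIR], and then passes to subquivers by idempotent functors.
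* Aoki [Ao] uses the bijections of [AIR] between torsion classes, support τ-tilting modules and silting complexes, and decomposes these sets by signs. His result also covers valued quivers, which we do not treat.
* Mousavand and Paquette [MP] give the shortest deduction I know. They pass to a minimal τ-tilting infinite quotient, which has no nodes by a theorem of Mousavand [Mo] and is therefore hereditary. This takes only a few lines, but it rests on the theorem of Demonet, Iyama and Jasso [DIJ] that τ-tilting finiteness is equivalent to having finitely many bricks. That theorem in turn rests on the theory of [AIR].

### What is new

The proof below quotes none of these results, not even the hereditary case. Its new point is that **the reduction to bipartite quivers and the solution of the bipartite case come from the same computation**, Lemma 1.

Beyond definitions and basic properties of projective covers, the only input is the following classical fact about graphs [BH, §§2.2 and 3.1].

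> **(G)** Let $A$ be the adjacency matrix of a finite connected graph without loops, with multiple edges allowed. The largest eigenvalue $\lambda$ of $A$ has an eigenvector with strictly positive entries. The graph is Dynkin if and only if $\lambda<2$, that is, if and only if $2I-A$ is positive definite.

A reader who grants the hereditary case, as the earlier proofs do, can skip Section 4. The proof then consists of Lemma 1 and the short argument in Section 5.

The individual techniques have precedents. Treating presentations as a matrix problem is classical [Dr1], and I claim no novelty for Lemma 1(a); see also [Dr2] on algebras with radical square zero. The map $(g,h)\mapsto gp-ph$ is the usual test for rigidity of a presentation [AIR, DF, EJR, Ao]. The bijection $\Phi$ of Section 4 turns out to be the Bernstein–Gelfand–Ponomarev reflection at all sinks, and iterating reflections until a simple representation is reached is their idea [BGP]. For the use of adjacency spectra and Chebyshev recurrences in related problems, see [AC, ES].

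## 2. Conventions

Modules are finite-dimensional right modules, and $D=\operatorname{Hom}_K(-,K)$. An arrow $a\colon i\to j$ satisfies $a=e_iae_j$. We write $\operatorname{ind}$ for the set of isomorphism classes of indecomposable modules or representations, and $S_x$ for the simple representation at a vertex $x$. See [ASS] for the basic definitions.

**Rigidity.** For a representation $V$ of a quiver, consider
$$\delta_V\colon\bigoplus_x\operatorname{End}_K(V_x)\to\bigoplus_{a\colon x\to y}\operatorname{Hom}_K(V_x,V_y),\qquad (g_x)\mapsto(g_yV_a-V_ag_x).$$
A self-extension of $V$ is given by block matrices $\left(\begin{smallmatrix}V_a&f_a\\0&V_a\end{smallmatrix}\right)$. Two families $(f_a)$ give equivalent extensions exactly when their difference lies in the image of $\delta_V$. Thus $\operatorname{Coker}\delta_V=\operatorname{Ext}^1(V,V)$. We call $V$ *rigid* if this space is zero.

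**Presentations.** Call a map $p\colon P^-\to P^+$ of projective modules *radical* if its image lies in $\operatorname{rad}P^+$. Split off from $P^-$ a projective cover of this image. This writes $p$ as the direct sum of a minimal presentation of $\operatorname{Coker}p$ and a map $P\to0$.

Minimal presentations are unique up to isomorphism and compatible with direct sums. Hence the indecomposable radical maps are the minimal presentations of indecomposable modules, together with the maps $P\to0$ with $P$ indecomposable.

**The translate.** If $p\colon P^-\to P^+$ is a minimal presentation of a $\Lambda$-module $X$, then by definition $\tau X=\operatorname{Ker}\nu p$, where $\nu=D\operatorname{Hom}(-,\Lambda)$. For projective $P$ we have $\operatorname{Hom}(X,\nu P)\cong D\operatorname{Hom}(P,X)$ naturally. Therefore
$$D\operatorname{Hom}(X,\tau X)\cong\operatorname{Coker}\bigl(\operatorname{Hom}(P^+,X)\xrightarrow{\;-\circ p\;}\operatorname{Hom}(P^-,X)\bigr).\tag{1}$$

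## 3. The lemma

Let $\Lambda=\Lambda_Q$. A representation $V$ of the opposite quiver $(Q^s)^{\rm op}$ consists of spaces $V_{i^\pm}$ and a linear map $V_a\colon V_{j^-}\to V_{i^+}$ for each arrow $a\colon i\to j$ of $Q$. We say that $V$ has *single support* if, for each $i$, at least one of $V_{i^+},V_{i^-}$ is zero. Define
$$P^\pm=\bigoplus_iV_{i^\pm}\otimes_K e_i\Lambda,\qquad p_V=\sum_aV_a\otimes a\colon P^-\to P^+,\qquad X_V=\operatorname{Coker}p_V,$$
where $a$ acts by left multiplication $e_j\Lambda\to e_i\Lambda$.

**Lemma 1.**

(a) *The assignment $V\mapsto X_V$ is a bijection*
$$\operatorname{ind}(Q^s)^{\rm op}\setminus\{S_{i^-}: i\in Q_0\}\longrightarrow\operatorname{ind}\Lambda,$$
*and for these $V$ the map $p_V$ is a minimal presentation of $X_V$.*

(b) *For these $V$,*
$$D\operatorname{Hom}(X_V,\tau X_V)\cong\operatorname{Ext}^1(V,V)\oplus\bigoplus_i\operatorname{Hom}_K(V_{i^-},V_{i^+}).$$
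*In particular, $X_V$ is τ-rigid if and only if $V$ is rigid and has single support.*

*Proof.* The idempotents $e_i$ and the arrows form a basis of $\Lambda$. So every homomorphism $f\colon\bigoplus U_i\otimes e_i\Lambda\to\bigoplus U'_i\otimes e_i\Lambda$ has a unique expression
$$f=\sum_if_i\otimes e_i+\sum_{a\colon i\to j}f_a\otimes a,\qquad f_i\colon U_i\to U_i',\quad f_a\colon U_j\to U'_i,$$
and the linear maps $f_i,f_a$ can be chosen freely. The map $f$ is radical exactly when all $f_i$ vanish. Thus, up to isomorphism, the radical maps are the maps $p_V$.

Let $V,W$ be representations. Let $h$ be a homomorphism from the domain of $p_V$ to that of $p_W$, and $g$ one between their codomains. Since a product of two arrows is zero,
$$g\,p_V-p_W\,h=\sum_{a\colon i\to j}(g_iV_a-W_ah_j)\otimes a.\tag{2}$$

(a) If $g$ and $h$ are invertible, then so are all $g_i$ and $h_i$. So by (2), $p_V\cong p_W$ implies $V\cong W$. The converse is clear, and $p_{V\oplus W}=p_V\oplus p_W$. Hence indecomposable representations correspond bijectively to indecomposable radical maps. The representations $S_{i^-}$ correspond to the maps $e_i\Lambda\to0$. By Section 2, the others correspond to the minimal presentations of the indecomposable modules.

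(b) Write $p=p_V$, and let $\pi\colon P^+\to X_V$ be the projection. By projectivity, every map $P^-\to X_V$ has the form $\pi f$, and every map $P^+\to X_V$ has the form $\pi g$. Moreover, $\pi f=\pi gp$ if and only if $f-gp$ factors through $p$. So (1) becomes
$$D\operatorname{Hom}(X_V,\tau X_V)\cong\operatorname{Hom}(P^-,P^+)\big/\{gp-ph:\ g\in\operatorname{End}P^+,\ h\in\operatorname{End}P^-\}.$$
By (2) with $W=V$, the denominator consists of those $f$ with all $f_i=0$ and $(f_a)\in\operatorname{Im}\delta_V$. The quotient is therefore $\operatorname{Coker}\delta_V\oplus\bigoplus_i\operatorname{Hom}_K(V_{i^-},V_{i^+})$. ∎

## 4. The lemma applied to a bipartite quiver

Let $B$ be a finite connected quiver with at least one arrow, in which every vertex is a source or a sink. Let $\lambda$ and $(u_x)$ be the eigenvalue and positive eigenvector given by (G) for its underlying graph.

Put $\mathcal M=\operatorname{ind}B\sqcup\operatorname{ind}B^{\rm op}$. For $M\in\mathcal M$ define
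$$s(M)=\sum_{x\text{ source}}u_x\dim M_x,\qquad t(M)=\sum_{x\text{ sink}}u_x\dim M_x,$$
where sources and sinks are those of the quiver that $M$ represents. As $M$ is indecomposable, $s(M)=0$ means that $M$ is the simple at a sink. Likewise, $t(M)=0$ means that $M$ is the simple at a source.

**Corollary 2.** *There is a bijection $\Phi\colon\{M\in\mathcal M:s(M)>0\}\to\{N\in\mathcal M:t(N)>0\}$ that exchanges representations of $B$ and of $B^{\rm op}$ and satisfies*
$$s(\Phi M)=\lambda s(M)-t(M),\qquad t(\Phi M)=s(M).\tag{3}$$
*Moreover, $M$ is rigid if and only if $\Phi M$ is rigid.*

*Proof.* By symmetry it suffices to treat representations $M$ of $B$. Let $i$ range over the sources of $B$ and $j$ over its sinks. There are no paths of length two, so $KB=\Lambda_B$, and Lemma 1 applies with $Q=B$.

The quiver $B^s$ consists of a copy of $B$ on the vertices $i^+,j^-$, which is a single subquiver, and the isolated vertices $i^-,j^+$. Lemma 1(a) omits $S_{i^-}$ and $S_{j^-}$, and it sends $S_{j^+}$ to $S_j$. What remains is a bijection
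$$\operatorname{ind}B^{\rm op}\setminus\{S_j\}_j\longrightarrow\operatorname{ind}B\setminus\{S_j\}_j.$$
Let $\Phi$ be its inverse. The vertices $j$ are the sinks of $B$ and the sources of $B^{\rm op}$, so $\Phi$ has the stated domain and image.

The radical of a projective $KB$-module is a direct sum of the simple projectives $S_j$, so all its submodules are projective. Minimal presentations are therefore injective maps. With $V=\Phi M$, we obtain a projective resolution
$$0\to\bigoplus_jV_j\otimes S_j\to\bigoplus_iV_i\otimes e_iKB\to M\to0 .$$
Thus the cokernel in (1) is $\operatorname{Ext}^1(M,M)$, and $M$ is rigid if and only if it is τ-rigid. By Lemma 1(b), this holds if and only if $V$ is rigid.

Counting dimensions in the resolution gives
$$\dim V_i=\dim M_i,\qquad \dim V_j+\dim M_j=\sum_{a\colon i\to j}\dim M_i .$$
The first equation gives $t(V)=s(M)$. Multiply the second by $u_j$ and sum over $j$. Since $\sum_{a\colon i\to j}u_j=\lambda u_i$ for each fixed $i$, we get $s(V)+t(M)=\lambda s(M)$. ∎

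**Proposition 3.** *If $B$ is Dynkin, then $\mathcal M$ is finite. Otherwise, both $B$ and $B^{\rm op}$ have infinitely many rigid indecomposable representations.*

*Proof.* Suppose first that $B$ is not Dynkin, so $\lambda\ge2$. Let $N\in\mathcal M$ satisfy $t(N)>s(N)$. Then $M=\Phi^{-1}N$ exists, and (3) gives
$$t(M)=\lambda t(N)-s(N)>t(N)=s(M).$$
So $M$ satisfies the same condition and has larger $t$. Start with the simple at a sink, which is rigid, and iterate $\Phi^{-1}$. This gives infinitely many distinct rigid indecomposables, alternately of $B$ and of $B^{\rm op}$.

Now suppose that $B$ is Dynkin, so $\lambda<2$. Assume that $\Phi^mM$ is defined for some $m\ge1$. For $1\le k\le m$ put $r_k=s(\Phi^kM)/t(\Phi^kM)$. Then $r_m\ge0$, and $r_k>0$ for $k<m$. By (3) and the inequality $r+1/r\ge2$ for $r>0$,
$$r_1\le\lambda,\qquad r_{k+1}=\lambda-\frac1{r_k}\le r_k-(2-\lambda).$$
Hence $0\le r_m\le2-m(2-\lambda)$, that is, $m\le2/(2-\lambda)$. So every $M\in\mathcal M$ reaches a simple at a sink in at most $2/(2-\lambda)$ steps. There are finitely many such simples and $\Phi$ is injective, so $\mathcal M$ is finite. ∎

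## 5. Proof of the theorem

Let $\mathcal R$ be the set of isomorphism classes of rigid indecomposable representations of $(Q^s)^{\rm op}$ with single support. By Lemma 1, $\Lambda_Q$ has finitely many indecomposable τ-rigid modules if and only if $\mathcal R$ is finite.

An indecomposable representation has connected support. Extension by zero from a full subquiver changes neither indecomposability nor the map $\delta_V$. Hence $\mathcal R$ is the union, over the finitely many connected single subquivers $B$ of $Q^s$, of the sets of rigid indecomposable representations of $B^{\rm op}$.

Such a set is finite if and only if $B$ is Dynkin. This is trivial if $B$ has one vertex, and it is Proposition 3 otherwise. So $\mathcal R$ is finite if and only if every connected single subquiver is Dynkin. The components of a single subquiver are single, so this is the condition in the theorem. ∎

**Remark.** Lemma 1(a) and Proposition 3, applied to the components of $Q^s$, also prove Gabriel's criterion [Ga]: $\Lambda_Q$ is representation-finite if and only if $Q^s$ is a disjoint union of Dynkin quivers. The word "single" in Adachi's criterion comes from the summand $\bigoplus_i\operatorname{Hom}_K(V_{i^-},V_{i^+})$ in Lemma 1(b).

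## References

[AC] N. A'Campo, *Sur les valeurs propres de la transformation de Coxeter*, Invent. Math. 33 (1976), 61–67.

[Ad] T. Adachi, *Characterizing τ-tilting finite algebras with radical square zero*, Proc. Amer. Math. Soc. 144 (2016), 4673–4685; arXiv:1401.1438.

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014), 415–452.

[Ao] T. Aoki, *Classifying torsion classes for algebras with radical square zero via sign decomposition*, arXiv:1803.03795.

[ASS] I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras*, Vol. 1, Cambridge University Press, 2006.

[BGP] I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973), no. 2, 17–32.

[BH] A. E. Brouwer, W. H. Haemers, *Spectra of Graphs*, Springer, 2012.

[DF] H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015), 210–237.

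[DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, Int. Math. Res. Not. 2019, 852–892.

[Dr1] Yu. A. Drozd, *Tame and wild matrix problems*, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 242–258.

[Dr2] Yu. A. Drozd, *On representations of algebras with radical square zero*, arXiv:2602.14171.

[EJR] F. Eisele, G. Janssens, T. Raedschelders, *A reduction theorem for τ-rigid modules*, arXiv:1603.04293.

[ES] K. Erdmann, S. Schroll, *Chebyshev polynomials on symmetric matrices*, arXiv:1010.3873.

[Ga] P. Gabriel, *Unzerlegbare Darstellungen I*, Manuscripta Math. 6 (1972), 71–103.

[Mo] K. Mousavand, *τ-tilting finiteness of non-distributive algebras and their module varieties*, J. Algebra 608 (2022), 673–690.

[MP] K. Mousavand, C. Paquette, *Minimal (τ-)tilting infinite algebras*, arXiv:2103.12700.
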